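\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{block}[theorem]{}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\lto}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
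\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Theta divisors of Prym-Tyurin varieties]{Theta Divisors of
Prym-Tyurin Varieties with Real Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Prym-Tyurin varieties, theta divisor, real multiplication,
determinantal representation}
\subjclass[2020]{Primary 14H40; Secondary 14K12, 14M12, 14L24}

\begin{abstract}
On a Prym variety, and on the Prym-Tyurin variety of a correspondence without
fixed points, a theta divisor of the ambient Jacobian cuts out exactly a
multiple of a principal theta divisor. It is an old question which Abelian
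varieties admit such a description. We prove that if $A$ has real
multiplication and $Z\subset A$ is any ample effective divisor, then $A$ embeds
in the Jacobian of a nodal curve so that a theta divisor cuts out exactly a
multiple of $Z$. This holds in every dimension and for every polarization type.
It applies to all Abelian varieties of CM type, hence to a dense subset of every
moduli space. The main step is to show that some power of every
multihomogeneous form on $(\PP^1)^n$ is the determinant of a matrix each of
whose columns is linear in the coordinates of a single factor.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected projective curve, smooth or nodal, and let $JX$ be the
group of line bundles of degree zero on each component. A line bundle $\kappa$
with $\chi(\kappa)=0$, some twist of which by an element of $JX$ has no
sections, determines a theta divisor
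\[
\Theta_\kappa=\{L\in JX\mid h^0(\kappa\otimes L)>0\}.
\]
Let $A\subset JX$ be an Abelian subvariety. Two things may be asked about the
restriction $\Theta_\kappa|_A$. The first is its polarization type. One calls
$A$ a Prym-Tyurin variety of exponent $q$ if the restricted polarization is $q$
times a principal one. Kanev and Lange \cite{KL} use the name for the
subvarieties attached to the weights of a finite group, whatever their
polarization, and calculate the type for several Weyl groups. The second, finer
question concerns the divisor itself: for which Abelian varieties $A$ and which
ample effective divisors $Z\subset A$ can one find $X$ and $\kappa$ such that
\begin{equation}\label{e0}
\Theta_\kappa|_A=qZ
\end{equation}
as divisors, for some $q\geq 1$? When \eqref{e0} holds, $Z$ is the locus of the
effective line bundles in a family, as in Riemann's theorem. This is the reason
why Prym varieties can be studied by means of curves.

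Mumford \cite{Mum} proved \eqref{e0}, with $q=2$, for the Prym variety of an
\'etale double covering. Allowing nodal curves, Beauville \cite{Be} extended his
theory to all principally polarized Abelian varieties of dimension at most 5.
Kanev \cite{K1} proved \eqref{e0} for the Prym-Tyurin variety of any effective,
symmetric correspondence without fixed points (see also \cite{BL},
Theorem~12.9.1), and Ortega \cite{Or} allowed fixed points in a special
position. Kanev's correspondence for the root system $E_6$ \cite{K2} yields the
general principally polarized Abelian variety of dimension 6 \cite{ADFIO}.

In arbitrary dimension Welters \cite{We} showed that every principally polarized
Abelian variety is a Prym-Tyurin variety, and Engel and Schreieder \cite{ES}
showed that for the very general one the exponent grows at least exponentially
with the dimension. Welters' theorem gives \eqref{e0} only up to numerical
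equivalence. Izadi \cite{Iz} points out that it is not clear whether an equality
of divisors can be achieved, nor whether a correspondence without fixed points
always exists. The difficulty is that \eqref{e0} prescribes one point in a
linear system whose dimension grows like $q^{\dim A}$.

We say that an Abelian variety $A$ of dimension $g$ has \emph{real
multiplication} if it has an endomorphism which is symmetric with respect to
some polarization and has $g$ distinct eigenvalues on the tangent space $T_0A$.
We prove the following theorem in Section~\ref{s5}.

\begin{thm1}
Let $A$ be a complex Abelian variety with real multiplication and let
$Z\subset A$ be any ample effective divisor. There exist a connected, projective,
nodal curve $X$, a line bundle $\kappa$ on $X$, an embedding of algebraic groups
$A\hookrightarrow JX$ and an integer $q\geq 1$ such that
\[
\Theta_\kappa|_A=qZ
\]
as divisors on $A$.
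\end{thm1}

Nothing is assumed about the type of $Z$, about its singularities, or about its
compatibility with the endomorphisms. The theorem applies to all points of all
Hilbert modular varieties and to all Abelian varieties of CM type. So the
polarized Abelian varieties for which \eqref{e0} can be solved, for every
divisor in the polarization, are dense in the classical topology of every moduli
space $\mathcal{A}_g(d_1,\ldots,d_g)$. To our knowledge this was not known for
principal polarizations in any dimension $g\geq 7$. In every dimension there are
smooth principal theta divisors satisfying \eqref{e0} (Corollary~\ref{c5}). This
contrasts with Jacobians and Prym varieties, whose theta divisors are singular
in large dimension.

Theorem~1 rests on the following statement, proved in Section~\ref{s3}.

\begin{thm2}
Let $F(s_1,t_1;\ldots;s_n,t_n)$ be a nonzero complex form of multidegree
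$(d_1,\ldots,d_n)$, with all $d_i\geq 1$, and let $d=\sum d_i$. There exist an
integer $r\geq 1$ and constant matrices $A_i,B_i$ of size $rd\times rd_i$ such
that
\[
F^r=\det\big(\,s_1A_1+t_1B_1\;\big|\;\cdots\;\big|\;s_nA_n+t_nB_n\,\big).
\]
\end{thm2}

Counting parameters shows that one cannot take $r=1$ in general. Representations
of this shape for the dehomogenized polynomial, with blocks larger than the
degrees, always exist; see Grinshpan, Kaliuzhnyi-Verbovetskyi and Woerdeman
\cite{GKW}. Their determinants have additional components at infinity, which is
precisely what must be avoided in \eqref{e0}. For a form on a single projective
space, Herzog, Ulrich and Backelin \cite{HUB} showed by means of generalized
Clifford algebras that some power is the determinant of a linear matrix. Applied
to a Segre embedding, their theorem gives entries which involve all the factors
at once.

Our method is different. We write $F$ as a product of matrices
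$Y_n\cdots Y_1$, where $Y_1$ is a column and $Y_n$ is a row, and we look for a
determinant which is equivariant under change of bases between consecutive
factors. Such a determinant is a power of $F$ as soon as it is nonzero at one
particular point. The moment map vanishes at this point, and this reduces the
problem to an identity between characters, which expresses the logarithm with
positive coefficients.

Theorem~1 does not answer Izadi's questions in full. We do not treat the very
general Abelian variety, we do not obtain smooth curves, and we construct no
correspondence (see Remark~\ref{r5}).

The paper is organized as follows. Section~\ref{s1} explains how to pass from
certain complexes on the dual Abelian variety to line bundles on nodal curves.
Section~\ref{s2} contains the identity between characters, and Section~\ref{s3}
the proof of Theorem~2. In Section~\ref{s4} we substitute commuting $2\times 2$
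matrices, which come from Picard bundles, into Theorem~2. In Section~\ref{s5} we
pull $Z$ back to a product of curves, apply the preceding results there, and
return to $A$ by the Fourier-Mukai transform.

\begin{notation}
We work over $\CC$. Curves are projective, and need not be connected unless this
is stated. We write $\PP(W)$ for the space of lines in $W$, and $p_Y$ for the
projection of a product onto a factor $Y$. Pull-backs under projections are
often omitted. For an Abelian variety $A$ of dimension $g\geq 1$ we denote by
$\hat A$ its dual and by $\cP$ the normalized Poincar\'e bundle on
$A\times\hat A$, and we put $\cP_a=\cP|_{\{a\}\times\hat A}$. A line bundle $L$
on $A$ defines the usual homomorphism $\varphi_L:A\to\hat A$.
\end{notation}

\section{Theta divisors of nodal curves}\label{s1}

\begin{block}\label{b1.1}
By Mukai's theorem \cite{Muk} the functors
\[
\Phi(\cF)=Rp_{A*}(\cF\otimes\cP),\qquad
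\Psi(\cG)=Rp_{\hat A*}(\cG\otimes\cP^{-1})[g]
\]
are mutually inverse equivalences between $D^b(\hat A)$ and $D^b(A)$. If
$\Phi(\cF)$ vanishes at the generic point of $A$, we define a divisor on $A$ by
\[
\Theta(\cF)=\sum_{Z'}\sum_i(-1)^{i+1}
\operatorname{length}_{Z'}\mathcal{H}^i(\Phi(\cF))\cdot Z'.
\]
Here $Z'$ runs over the prime divisors, and the length is taken at the generic
point of $Z'$. Translating $\cF$ tensors $\Phi(\cF)$ with a line bundle, so it
does not change $\Theta(\cF)$.

Let $X$ be a nodal curve, $u:X\to\hat A$ a morphism and $\kappa$ a line bundle
on $X$. Consider the homomorphism
\[
\iota:A\lto JX,\qquad \iota(a)=u^*\cP_a .
\]
The derived fiber of $\Phi(Ru_*\kappa)$ at $a$ is
$R\Gamma(X,\kappa\otimes\iota(a))$. Suppose it vanishes for some $a$. Then
$\chi(\kappa)=0$, and $\Phi(Ru_*\kappa)$ is locally represented by a square
matrix placed in degrees 0 and 1. By the definition of the theta divisor (cf.\
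\cite{Be}), the determinant of this matrix is an equation of
$\iota^*\Theta_\kappa$. Hence
\begin{equation}\label{e1.1}
\iota^*\Theta_\kappa=\Theta(Ru_*\kappa).
\end{equation}
\end{block}

\begin{dfn}\label{d1.2}
An object $\cF\in D^b(\hat A)$ is \emph{elementary} if there is a distinguished
triangle
\[
\cF\lto Ru_*E\lto\cT\lto\cF[1]
\]
of the following kind. The map $u:X_0\to\hat A$ is a morphism from a smooth
curve, $E$ is a vector bundle on $X_0$, and $\cT$ is a finite direct sum of
structure sheaves of reduced points. The second arrow is the restriction
$Ru_*E\to u_*(E|_R)$ to a finite reduced subset $R\subset X_0$, followed by a
homomorphism $e:u_*(E|_R)\to\cT$.
\end{dfn}

\begin{lem}\label{l1.3}
Let $W\subset\CC^n$ be a linear subspace. There exist a nodal curve $Y$, a line
bundle $N$ on $Y$ with $H^1(N)=0$, distinct smooth points $y_1,\ldots,y_n$ and
trivializations of $N$ at these points, such that evaluation maps $H^0(N)$
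isomorphically onto $W$.
\end{lem}

\begin{proof}
Choose $I\subset\{1,\ldots,n\}$ such that $W$ is given by equations
$v_k=\sum_{i\in I}c_{ki}v_i$, $k\notin I$. For $i\in I$ take a copy $Y_i$ of
$\PP^1$ with the trivial bundle and a point $y_i$.

For $k\notin I$ let $n_k$ be the number of nonzero $c_{ki}$. Take a copy $Y_k$
of $\PP^1$ with the bundle $\cO(n_k-1)$ and with $n_k+1$ distinct points, called
$y_k$ and $y_{ki}$ for $c_{ki}\neq 0$. The values of a section at the points
$y_{ki}$ can be prescribed arbitrarily and determine it. Its value at $y_k$ is a
linear combination of them in which all coefficients are nonzero. We trivialize
the fibers so that these coefficients are the $c_{ki}$.

Now glue each $y_{ki}$ to a new point of $Y_i$, and glue the bundles by means of
the trivializations. The resulting bundle has the required sections. Its $H^1$
vanishes, because this is so on each component and the values at the $y_{ki}$
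are arbitrary.
\end{proof}

\begin{pro}\label{p1.4}
Let $\cF$ be elementary, and suppose that $\Theta(\cF)$ is defined and ample.
Then there exist a connected nodal curve $X$, a morphism $u:X\to\hat A$ and a
line bundle $\kappa$ such that $\iota:A\to JX$ is an embedding and
$\iota^*\Theta_\kappa$ is a positive multiple of $\Theta(\cF)$.
\end{pro}

\begin{proof}
\emph{Step 1: we may assume that $E$ is a line bundle.} Consider a component of
$X_0$ on which $E$ has rank $r$, and a sufficiently ample line bundle $N$ on it.
By Bertini's theorem a general homomorphism $E\to N^{\oplus r}$ is injective,
and its cokernel $\cT'$ is the structure sheaf of a reduced set disjoint from
$R$. Replacing $E$ by $N^{\oplus r}$ and $\cT$ by $\cT\oplus u_*\cT'$ does not
change $\cF$. We then replace the component by $r$ disjoint copies, each
carrying $N$.

\emph{Step 2: gluing.} For general $a$ the map
$R\Gamma(E\otimes u^*\cP_a)\to R\Gamma(\cT\otimes\cP_a)$ is an isomorphism, so
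$e$ is surjective. For $p\in u(R)$ let
\[
W_p\subset\bigoplus_{x\in R,\;u(x)=p}E|_x
\]
be the stalk of $\ker e$ at $p$. Apply Lemma~\ref{l1.3} to $W_p$ to get
$(Y_p,N_p)$. Glue the marked points of $Y_p$ to the corresponding points of $R$,
glue the bundles accordingly, and extend $u$ by contracting $Y_p$ to $p$. We
obtain a nodal curve $X$ and a line bundle $\kappa$ with an exact sequence
\[
0\lto\kappa\lto E\oplus\bigoplus_pN_p\lto E|_R\lto 0.
\]
Since $Ru_*(\bigoplus N_p)$ maps isomorphically onto $\ker e$, the octahedral
axiom gives $Ru_*\kappa\cong\cF$.

\emph{Step 3: connectedness.} Let $x,x'$ be distinct smooth points with
$u(x)=u(x')$. We may join them by a copy of $\PP^1$, contracted by $u$, and
extend $\kappa$ to it by $\cO(1)$. We call this a \emph{bridge}. It does not
change $Ru_*\kappa$, because the kernel of the restriction to the old curve is
$\cO_{\PP^1}(-1)$. By \S\ref{b1.1} we may also translate $u$ independently on
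the connected components without changing $\Theta(Ru_*\kappa)$. These two
operations make $X$ connected.

\emph{Step 4: injectivity.} By \eqref{e1.1} the ample divisor $\Theta(\cF)$ is
invariant under $\ker\iota$, so this kernel is finite. Therefore $u(X)$ lies in
no translate of a proper Abelian subvariety. As $X$ is connected, the images of
$du$ at the smooth points of $X$ span the universal covering space $\hat V$ of
$\hat A$.

A path $\gamma$ in $X$ has an increment $\int_\gamma du\in\hat V$. The
increments of the paths joining two distinct smooth points generate a subgroup
with nonempty interior, hence all of $\hat V$. So any
$\lambda\in H_1(\hat A,\ZZ)\subset\hat V$ is the sum of the increments of such
paths $\gamma_1,\ldots,\gamma_m$. Take $m$ translated copies of $(X,u,\kappa)$
such that the end of $\gamma_k$ in the $k$-th copy and the beginning of
$\gamma_{k+1}$ in the next one have the same image in $\hat A$. This can be done
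for all $k$ modulo $m$, because $\lambda$ is a lattice vector. Joining these
pairs of points by bridges gives a connected curve which carries a loop of class
$\lambda$.

We do this for a basis of $H_1(\hat A,\ZZ)$ and connect the resulting curves as
in Step~3. For the new curve $\Theta(Ru_*\kappa)$ is a positive multiple of
$\Theta(\cF)$, and $H_1(X,\ZZ)\to H_1(\hat A,\ZZ)$ is surjective. The bundle
$\cP_a$ is unitary and flat. If $u^*\cP_a$ is trivial, then by the maximum
principle its nonzero section is flat, so $u^*\cP_a$ has trivial monodromy.
Hence so does $\cP_a$, and $a=0$. An injective homomorphism of complex algebraic
groups is an embedding.
\end{proof}

\section{A logarithm with positive coefficients}\label{s2}

\begin{block}\label{b2.1}
Let $m\geq 2$. For $x=(x_1,\ldots,x_m)$ let $e_j(x)$ be the $j$-th elementary
symmetric function, and put
\[
E_{j,a}(x)=x_a\frac{\partial e_j}{\partial x_a}
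=\sum_{S\ni a,\;|S|=j}\ \prod_{b\in S}x_b .
\]
For $\alpha\in\RR^m$ and $u\in\CC^m$ let
\[
I_\alpha(u)=\int_{U(m)}\exp\tr\big(k\diag(\alpha)k^{-1}\diag(u)\big)\,dk ,
\]
where $dk$ is the Haar probability measure. Then
$I_\alpha(u)=\int e^{\langle y,u\rangle}d\mu_\alpha(y)$, where $\mu_\alpha$ is a
compactly supported probability measure on $\RR^m$, namely the distribution of
the diagonal of $k\diag(\alpha)k^{-1}$. Put $V(u)=\prod_{a<b}(u_b-u_a)$. The
formula of Harish-Chandra and Itzykson--Zuber \cite{HC,IZ} states that
\begin{equation}\label{e2.1}
\det\big(e^{\alpha_lu_a}\big)_{a,l}
=\frac{V(\alpha)V(u)}{1!\,2!\cdots(m-1)!}\,I_\alpha(u).
\end{equation}
Let $\rho=(0,1,\ldots,m-1)$. For $1\leq j\leq m-1$ let $\rho_j\in\RR^m$ be the
sequence $(0,1,\ldots,m-2)$ with the entry $m-1-j$ written twice.
\end{block}

\begin{lem}\label{l2.2}
There are constants $c_1,\ldots,c_{m-1}>0$ such that, with $x_a=e^{u_a}$, one
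has for all $a,b$
\[
(u_a-u_b)\,I_\rho(u)=
\sum_{j=1}^{m-1}c_j\,I_{\rho_j}(u)\big(E_{j,a}(x)-E_{j,b}(x)\big).
\]
\end{lem}

\begin{proof}
By continuity we may assume that the $x_a$ are distinct. For $1\leq j\leq m$ put
\[
J_j=(-1)^{j-1}\sum_b\frac{u_b\,x_b^{m-1-j}}{\prod_{c\neq b}(x_b-x_c)} .
\]
Since $\sum_j(-1)^{j-1}x_b^{m-j}E_{j,a}(x)=x_a\prod_{c\neq a}(x_b-x_c)$, we have
\begin{equation}\label{e2.2}
u_a=\sum_{j=1}^mJ_j\,E_{j,a}(x).
\end{equation}
The term $j=m$ does not depend on $a$.

Let $j\leq m-1$ and $k=m-1-j$. We write $x^l$ and $ux^l$ for the columns
$(x_a^l)_a$ and $(u_ax_a^l)_a$. Expand $\det[1,x,\ldots,x^{m-2},ux^k]$ along its
last column, and move this column $j-1$ places to the left. This gives
\[
J_j=\frac{\det[1,\ldots,x^k,ux^k,x^{k+1},\ldots,x^{m-2}]}
{\det[1,x,\ldots,x^{m-1}]} .
\]
By \eqref{e2.1} the denominator is $V(u)I_\rho(u)$. For the numerator apply
\eqref{e2.1} to $\alpha=(0,\ldots,k,k+\varepsilon,k+1,\ldots,m-2)$, divide by
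$\varepsilon$, and let $\varepsilon\to 0$. As $V(\alpha)/\varepsilon$ has a
positive limit, the numerator equals $c_jV(u)I_{\rho_j}(u)$ with $c_j>0$. Thus
$J_jI_\rho=c_jI_{\rho_j}$, and the lemma follows from \eqref{e2.2}.
\end{proof}

\begin{block}\label{b2.3}
Let $G$ be a connected reductive group and $T$ a maximal torus, with Lie
algebras $\mathfrak g$ and $\mathfrak t$. Let $\mathsf X$ be the character
lattice of $T$ and $\mathsf X^\vee\subset\mathfrak t$ its dual. We write $t^y$
for the value of $y\in\mathsf X$ at $t\in T$, and $\ch R$ for the character of a
$G$-module $R$. All modules are rational and finite dimensional.

Let $W_1,\ldots,W_n$ be $G$-modules of dimensions $m_i\geq 2$. List the weights
of $W_i$, with multiplicities, as $\chi_{i1},\ldots,\chi_{im_i}$, and put
\[
E^i_{j,a}(t)=E_{j,a}(t^{\chi_{i1}},\ldots,t^{\chi_{im_i}}).
\]
Lemma~\ref{l2.2} is an identity between transcendental functions. We turn it
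into an algebraic one, keeping the positivity, by restricting inverse Laplace
transforms to the lattice $\mathsf X$.
\end{block}

\begin{pro}\label{p2.4}
There exist nonzero $G$-modules $R_{ij}$, for $1\leq i\leq n$ and
$1\leq j<m_i$, a map $\ell:T\to\mathfrak t$ belonging to
$\ZZ[\mathsf X]\otimes\mathsf X^\vee$, and functions $\psi_i\in\ZZ[\mathsf X]$,
such that for all $i$, $a$ and $t\in T$
\begin{equation}\label{e2.3}
\sum_j\ch R_{ij}(t)\,E^i_{j,a}(t)=\langle\chi_{ia},\ell(t)\rangle+\psi_i(t).
\end{equation}
\end{pro}

\begin{proof}
It suffices to solve the equations
\begin{equation}\label{e2.4}
\langle\chi_{ia}-\chi_{ib},\ell\rangle=\sum_jr_{ij}\,(E^i_{j,a}-E^i_{j,b})
\qquad\text{for all } i,a,b,
\end{equation}
with $\ell\in\ZZ[\mathsf X]\otimes\mathsf X^\vee$ and with $r_{ij}$ the
characters of nonzero modules. Then \eqref{e2.3} defines $\psi_i$ independently
of $a$.

For a smooth, compactly supported, real function $f$ on $\mathsf X_\RR$ put
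$\hat f(\xi)=\int f(y)e^{\langle y,\xi\rangle}dy$, where $\xi\in\mathfrak t$.
Choose such a function $f_0\geq 0$ which is positive on a fundamental domain of
$\mathsf X$. Let $u^i=(\langle\chi_{ia},\xi\rangle)_a\in\CC^{m_i}$. Define $f$
and $f_{ij}$ by
\[
\hat f=\hat f_0\prod_{k}I_\rho(u^k),\qquad
\hat f_{ij}=\hat f_0\;c_j\,I_{\rho_j}(u^i)\prod_{k\neq i}I_\rho(u^k),
\]
where each factor is formed with the appropriate value of $m$. Up to positive
constants these are convolutions of $f_0$ with compactly supported probability
measures. So they are smooth, compactly supported and nonnegative, and their
sums over $\mathsf X$ are positive. Lemma~\ref{l2.2} gives
\[
\langle\chi_{ia}-\chi_{ib},\xi\rangle\,\hat f(\xi)=
\sum_j\hat f_{ij}(\xi)\,(E^i_{j,a}-E^i_{j,b})(\exp\xi).
\]
Put $\chi_{iS}=\sum_{c\in S}\chi_{ic}$. Since the transform is injective, we
have for every $y\in\mathsf X_\RR$
\[
-\langle\chi_{ia}-\chi_{ib},df(y)\rangle=
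\sum_j\Big(\sum_{S\ni a,\,|S|=j}f_{ij}(y-\chi_{iS})
-\sum_{S\ni b,\,|S|=j}f_{ij}(y-\chi_{iS})\Big).
\]
Multiply by $t^y$ and sum over $y\in\mathsf X$. We find that the Laurent
polynomials
\[
\ell(t)=-\sum_{y\in\mathsf X}df(y)\,t^y,\qquad
r_{ij}(t)=\sum_{y\in\mathsf X}f_{ij}(y)\,t^y
\]
satisfy \eqref{e2.4}. The $r_{ij}$ are nonzero and have nonnegative real
coefficients.

The equations \eqref{e2.4} are linear and homogeneous in the coefficients of
$\ell$ and $r_{ij}$, and are defined over $\QQ$. We approximate our solution by
a rational one with the same supports and clear denominators. So we may assume
that all coefficients are integers. The Weyl group permutes the weights of each
$W_i$, so it acts on the set of solutions. Summing over it, we may also assume
that the $r_{ij}$ are invariant.

Finally, choose a dominant weight $\lambda$ such that $\lambda+y$ is dominant
for every $y$ occurring in some $r_{ij}$. Let $V_\lambda$ denote the irreducible
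module of highest weight $\lambda$. If $r_{ij}=\sum_yn_yt^y$, then Weyl's
character formula and the invariance of $r_{ij}$ give
\[
r_{ij}\cdot\ch V_\lambda=\sum_yn_y\ch V_{\lambda+y}.
\]
This is the character of a nonzero module. So it remains to multiply $\ell$ and
all the $r_{ij}$ by $\ch V_\lambda$.
\end{proof}

\section{Determinants with separated variables}\label{s3}

\begin{block}\label{b3.1}
We use the following known fact. Let $K$ and $\Lambda$ be vector spaces of the
same finite dimension, and let $\mathcal L\subset\Hom(K,\Lambda)$ be a linear
subspace. For a subspace $S\subset K$ put
$\mathcal L(S)=\sum_{\phi\in\mathcal L}\phi(S)$. \emph{If
$\dim\mathcal L(S)\geq\dim S$ for every $S$, then for some $s\geq 1$ the space
$\mathcal L\otimes\End(\CC^s)$ contains an isomorphism
$K\otimes\CC^s\to\Lambda\otimes\CC^s$.}

Indeed, a basis $(\phi_k)$ of $\mathcal L$ is a semistable representation of a
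generalized Kronecker quiver. By King's criterion \cite{Ki} some semi-invariant
of positive degree does not vanish on it. These semi-invariants are spanned by
the functions $\det(\sum\phi_k\otimes B_k)$, where the $B_k$ are square matrices
\cite{DW,DZ,SV}.

We keep the notation of \S\ref{b2.3}. Fix a maximal compact subgroup of $G$. All
$G$-modules are given Hermitian products invariant under it and linear in the
first argument. Condition \eqref{e3.1} below is the vanishing of the moment map,
as in Kempf and Ness \cite{KN}. Deducing the inequality of \S\ref{b3.1} from an
identity between orthogonal projections is an idea from operator scaling
\cite{Gu}.
\end{block}

\begin{theorem}\label{t3.2}
Let $w_i\in W_i$ be unit vectors such that
\begin{equation}\label{e3.1}
\sum_{i=1}^n(\xi w_i,w_i)=0\qquad\text{for all }\xi\in\mathfrak g .
\end{equation}
Then there exist a $G$-module $\Lambda$, equivariant vector bundles $\cK_i$ on
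$\PP(W_i)$ and equivariant homomorphisms $\cK_i\to\Lambda\otimes\cO$ with the
following properties.
\begin{enumerate}
\item Each $\cK_i$ is a subbundle of a trivial bundle and has negative degree.
\item The sum map $\bigoplus_i\cK_i|_{[w_i]}\to\Lambda$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $R_{ij}$, $\ell$ and $\psi_i$ as in Proposition~\ref{p2.4}. For
$0\neq w\in W_i$ put
\[
\Lambda_i=\bigoplus_{j=1}^{m_i-1}\ext^jW_i\otimes R_{ij},\qquad
K_i(w)=\bigoplus_{j=1}^{m_i-1}\big(w\wedge\ext^{j-1}W_i\big)\otimes R_{ij}.
\]
The spaces $K_i(w)$ form an equivariant subbundle of $\Lambda_i\otimes\cO$ on
$\PP(W_i)$. It is not constant, so its degree is negative. Let $K_i=K_i(w_i)$,
let $\pi_i\in\End(\Lambda_i)$ be the orthogonal projection onto $K_i$, and put
\[
\psi(\gamma)=\sum_{i=1}^n\tr(\gamma\pi_i),\qquad\gamma\in G.
\]

\medskip\noindent
{\sc Claim}. \emph{The function $\psi$ is the character of a $G$-module.}
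\medskip

Let $w$ be a unit vector in a Hermitian space $W$, and let $\pi_w$ be the
orthogonal projection onto $\CC w$. The orthogonal projection of $\ext^jW$ onto
$w\wedge\ext^{j-1}W$ is the derivation induced by $\pi_w$. For $h\in GL(W)$ the
trace of its product with $\ext^jh$ is therefore
\[
\frac{d}{ds}\Big|_{s=0}\tr\ext^j\big(h(1+s\pi_w)\big)=(E_j(h)w,w).
\]
Here $E_j(h)\in\End(W)$ is defined by
$\sum_jz^jE_j(h)=\det(1+zh)\,zh(1+zh)^{-1}$. The map $E_j$ commutes with
conjugation, and $E_j(\diag(x))=\diag(E_{j,a}(x))_a$. We obtain
\[
\psi(\gamma)=\sum_i(M_i(\gamma)w_i,w_i),\qquad
M_i(\gamma)=\sum_j\ch R_{ij}(\gamma)\,E_j(\gamma|_{W_i}).
\]
Equation \eqref{e2.3} says that $M_i(t)=\ell(t)|_{W_i}+\psi_i(t)$ for $t\in T$.
Hence
\[
M_i(\gamma t\gamma^{-1})=\xi|_{W_i}+\psi_i(t),\qquad
\xi=\operatorname{Ad}(\gamma)\ell(t),
\]
and $\xi\in\mathfrak g$ is the same for all $i$. By \eqref{e3.1} we get
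$\psi(\gamma t\gamma^{-1})=\sum_i\psi_i(t)$ for every $\gamma$.

The conjugates of $T$ are dense in $G$, so $\psi$ is a class function. Its
restriction to $T$ lies in $\ZZ[\mathsf X]$, so
$\psi=\sum n_\lambda\ch V_\lambda$ with $n_\lambda\in\ZZ$. Let $\pi^\lambda$
denote the orthogonal projection onto the $V_\lambda$-isotypic component.
Integration over the maximal compact subgroup gives
$n_\lambda\dim V_\lambda=\sum_i\tr(\pi^\lambda\pi_i)\geq 0$. The claim is
proved.

\medskip
Let $\Lambda'$ be a module with character $\psi$, and form the orthogonal sums
\[
K_0=\bigoplus_{i=1}^n\Lambda_i,\qquad \Lambda=K_0\oplus\Lambda'.
\]
Regard $K_0,K_1,\ldots,K_n$ as subspaces of $\Lambda$, with orthogonal
projections $\pi_0,\ldots,\pi_n$. By construction the identity
\begin{equation}\label{e3.2}
\sum_{i=0}^n\tr(\theta\pi_i)=\tr\theta
\end{equation}
holds for every $\theta$ in the image of $G$ in $\End(\Lambda)$. It therefore
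holds on the linear span of this image, which is the commutant of the algebra
$\mathcal B=\End_G(\Lambda)$. Taking $\theta=1$ shows that the external direct
sum $K=\bigoplus_{i=0}^nK_i$ has the same dimension as $\Lambda$.

Let $\mathcal L\subset\Hom(K,\Lambda)$ consist of the maps
$(k_i)\mapsto\sum\phi_i(k_i)$ with $\phi_i\in\mathcal B$. Let $S\subset K$ be a
subspace and $U=\mathcal L(S)$. Then $U$ contains the image of $S$ in each
$K_i$, and $U$ is stable under $\mathcal B$. Since $\mathcal B$ is closed under
adjoints, the orthogonal projection $\pi_U$ commutes with $\mathcal B$. So
\eqref{e3.2} gives
\[
\dim S\leq\sum_{i=0}^n\dim(K_i\cap U)\leq\sum_{i=0}^n\tr(\pi_U\pi_i)=\dim U .
\]
By \S\ref{b3.1} there are $s\geq 1$ and $G$-endomorphisms
$\phi_0,\ldots,\phi_n$ of $\Lambda\otimes\CC^s$ whose sum maps
$\bigoplus_{i=0}^nK_i\otimes\CC^s$ isomorphically onto $\Lambda\otimes\CC^s$.

We replace $\Lambda$ by $\Lambda\otimes\CC^s$. For $\cK_i$ we take the bundle
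with fibers $K_i(w)\otimes\CC^s$, mapped by $\phi_i$. To $\cK_1$ we add the
constant bundle $K_0\otimes\CC^s$, mapped by $\phi_0$.
\end{proof}

\begin{block}\label{b3.3}
Let $n,N\geq 2$. Put $V_0=V_n=\CC$ and $V_i=\CC^N$ for $0<i<n$, with the
standard Hermitian products. Let
\[
G=\prod_{i=1}^{n-1}GL(V_i),\qquad W_i=\Hom(V_{i-1},V_i).
\]
Consider the invariant multilinear form $P(Y_1,\ldots,Y_n)=Y_n\cdots Y_1$.

The form $P$ is irreducible. Otherwise it would be a product of multilinear
forms in complementary sets of the $Y_i$, and some pair $Y_i,Y_{i+1}$ would be
separated. Then $P$ would have rank at most 1 as a bilinear form in
$Y_i,Y_{i+1}$, for all values of the other variables. But for general values
this rank is $N$.
\end{block}

\begin{pro}\label{p3.4}
In the situation of \S\ref{b3.3} there are subbundles $\cK_i$ of trivial bundles
on $\PP(W_i)$ and homomorphisms $\cK_i\to\Lambda\otimes\cO$, with
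$\sum\operatorname{rk}\cK_i=\dim\Lambda$, such that the determinant of
$\bigoplus\cK_i\to\Lambda\otimes\cO$ on $\prod\PP(W_i)$ has divisor
$r\divv(P)$ for some $r\geq 1$.
\end{pro}

\begin{proof}
Let $w_i\in W_i$ be the matrix whose only nonzero entry is a 1 in position
$(1,1)$. For $\xi=(\xi_1,\ldots,\xi_{n-1})\in\mathfrak g$, and with
$\xi_0=\xi_n=0$, one has $(\xi w_i,w_i)=(\xi_i)_{11}-(\xi_{i-1})_{11}$. So
\eqref{e3.1} holds and Theorem~\ref{t3.2} applies. Let $D$ be the divisor of the
determinant. It is $G$-invariant. It is nonzero by (i), and by (ii) it does not
contain the point $w=([w_1],\ldots,[w_n])$.

Suppose $P(Y_1,\ldots,Y_n)\neq 0$. Rescaling $Y_n$, we may assume that this
value is 1. Put $v_i=Y_i\cdots Y_1(1)$ and $V_i'=\ker(Y_n\cdots Y_{i+1})$. Then
\[
V_i=\CC v_i\oplus V_i',\qquad Y_iv_{i-1}=v_i,\qquad Y_iV'_{i-1}\subset V'_i .
\]
After acting by an element of $G$ we may assume that $v_i$ is the first basis
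vector and that $V_i'$ is spanned by the others. So $Y_i=w_i+Y_i'$ with
$Y_i'\in\Hom(V'_{i-1},V'_i)$. The element of $G$ which fixes each $v_i$ and acts
on $V_i'$ by $\tau^i$ takes $Y_i$ to $w_i+\tau Y_i'$. Letting $\tau\to 0$, we
see that $w$ lies in the closure of the orbit of $([Y_1],\ldots,[Y_n])$. This
point is therefore not in $D$.

Thus $D$ is supported on the irreducible hypersurface $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~2]
For $n=1$ the form is a product of linear forms, so let $n\geq 2$. Write
\[
F=\sum_{\alpha=1}^N\prod_{i=1}^nf_{i\alpha}(s_i,t_i),\qquad
\deg f_{i\alpha}=d_i .
\]
Adding and subtracting $\prod s_i^{d_i}$ and $\prod t_i^{d_i}$, we may assume
that $N\geq 2$ and that, for each $i$, the forms $f_{i\alpha}$ have no common
zero. Let $Y_1$ be the column $(f_{1\alpha})$, let $Y_n$ be the row
$(f_{n\alpha})$, and let $Y_i=\diag(f_{i\alpha})$ for the other $i$. These
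define morphisms $\PP^1\to\PP(W_i)$, and $P(Y_1,\ldots,Y_n)=F$.

Pull back the homomorphism of Proposition~\ref{p3.4} to $(\PP^1)^n$. Its
determinant has divisor $r\divv(F)$. Each $\cK_i$ becomes a direct sum of line
bundles $\cO(-k)$, $k\geq 0$, on the $i$-th factor. For a summand with $k\geq 2$
we use the exact sequence
\[
0\lto\cO(-k)\lto\cO(-1)^{\oplus k}\lto\cO^{\oplus(k-1)}\lto 0 .
\]
Since $H^1(\PP^1,\cO)=0$, the map $\cO(-k)\to\Lambda\otimes\cO$ extends to
$\cO(-1)^{\oplus k}$. We replace it by
$\cO(-1)^{\oplus k}\to(\Lambda\oplus\CC^{k-1})\otimes\cO$, which does not change
the cokernel of the total map. The summands with $k=0$ map to linearly
independent vectors of $\Lambda$, and we divide them out.

We are left with a square matrix, each column of which is linear in one pair
$(s_i,t_i)$. Its determinant is a nonzero multiple of $F^r$, and equals $F^r$
after a column is rescaled. Comparing degrees, there are $rd_i$ columns
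belonging to $(s_i,t_i)$.
\end{proof}

\section{Picard bundles of rank two}\label{s4}

On a product of curves Theorem~2 applies directly only to divisors whose line
bundle is an exterior tensor product. In this section we make room for classes
of correspondences between two factors.

\begin{block}\label{b4.1}
Let $H$ and $N$ be two-dimensional symplectic vector spaces, and let
$\PP^1=\PP(H)$. The space $H\otimes N$ carries a nondegenerate symmetric form.
For a plane $\Sigma\subset H\otimes N$ the determinant of
$\Sigma\to(H/\CC h)\otimes N$ is a quadratic form in $h$. We call $\Sigma$
\emph{regular} if this form is nonzero. Its two roots then define a point
\[
\phi(\Sigma)\in(\PP^1)^{(2)}=\PP^2 .
\]
On the set of regular planes $\phi$ is a morphism, and $\phi^*\cO(1)$ is the
dual of the determinant of the tautological bundle. If $\Sigma$ is not regular,
then the line $\PP(\Sigma)$ meets all the lines $\PP(h\otimes N)$ of one ruling
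of the Segre quadric, so it belongs to the other ruling. Hence the planes which
are not regular form a subvariety of codimension 3 in the Grassmannian.

Let $h_0,h_1$ be a basis of $H$ such that $[h_1]$ is not a root, and use the
affine coordinate $\tau\mapsto[h_0+\tau h_1]$ on $\PP^1$. Then $\Sigma$ is the
graph $\{h_0\otimes v+h_1\otimes Tv\}$ of an endomorphism $T$ of $N$, and the
roots are the eigenvalues of $T$. The orthogonal plane $\Sigma^\perp$ is the
graph of the symplectic adjoint $T'=\tr(T)-T$. The point of the construction is
that $T$ and $T'$ commute, and that their joint eigenvalues are the two
orderings of the roots.
\end{block}

\begin{lem}\label{l4.2}
Let $Y$ be a smooth irreducible variety, let $x_1,\ldots,x_n:Y\to\PP^1$ be
morphisms, and let $\cS_1,\ldots,\cS_l\subset H\otimes N\otimes\cO_Y$ be
subbundles of rank $2$ with regular fibers. They define a morphism
\[
(x_1,\ldots,x_n,\phi_1,\ldots,\phi_l):Y\lto(\PP^1)^n\times(\PP^2)^l .
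\]
Let $D\subset Y$ be the pull-back of an ample effective divisor which does not
contain the image. Then there is a homomorphism $f:\cK\to\Lambda\otimes\cO_Y$ of
vector bundles of the same rank such that:
\begin{enumerate}
\item $\divv(\det f)$ is a positive multiple of $D$;
\item $\cK$ is a direct sum of copies of the bundles $x_\nu^*\cO(-1)$, $\cS_k$
and $\cS_k^\perp$;
\item on each copy of $\cS_k$ or $\cS_k^\perp$, the map $f$ is the inclusion in
$H\otimes N\otimes\cO_Y$ followed by a constant linear map.
\end{enumerate}
\end{lem}

\begin{proof}
Pull back the ample divisor to $(\PP^1)^{n+2l}$, and let $F$ be an equation of
the result. It is symmetric in each of the $l$ last pairs of factors. By
Theorem~2 there are vector spaces $U_\mu$ and $\Lambda_0$ and linear maps
$b_\mu:H\otimes U_\mu\to\Lambda_0$, one for each factor, such that the
determinant of
\[
\bigoplus_\mu\cO_\mu(-1)\otimes U_\mu\lto\Lambda_0\otimes\cO
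\]
is $F^r$. Here $\cO_\mu(-1)\subset H\otimes\cO$ is the tautological bundle of
the $\mu$-th factor.

Put $\mathbf N=N^{\otimes l}$. To each $\mu$ we attach a subbundle
$\cK_\mu\subset H\otimes\mathbf N\otimes\cO_Y$. For $\mu\leq n$ it is
$x_\mu^*\cO(-1)\otimes\mathbf N$. For the two members of the $k$-th pair we take
$\cS_k\otimes N^{\otimes(l-1)}$ and $\cS_k^\perp\otimes N^{\otimes(l-1)}$, where
$\cS_k$ and $\cS_k^\perp$ involve the $k$-th tensor factor of $\mathbf N$. Let
$\Lambda=\Lambda_0\otimes\mathbf N$, and let
\[
f:\cK=\bigoplus_\mu\cK_\mu\otimes U_\mu\lto\Lambda\otimes\cO_Y
\]
be induced by the maps $b_\mu\otimes 1$. Then (ii) and (iii) hold.

We check (i) near a point $y\in Y$. Choose the basis of $H$ so that $[h_1]$
differs from all $x_\nu(y)$ and from all roots of the $\phi_k(y)$. Near $y$ each
$\cK_\mu$ is then the graph of an endomorphism $T_\mu$ of $\mathbf N$. The
matrix of $f$ is obtained from the matrix of Theorem~2 by substituting $T_\mu$
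for the $\mu$-th affine coordinate. At each point the $T_\mu$ can be put in
triangular form simultaneously. By \S\ref{b4.1} their $2^l$ joint eigenvalues
consist of the $x_\nu$ and of an ordering of the roots of each $\phi_k$. The
dehomogenized form $F$ takes the same value at all of them, and this value is a
local equation of $D$. Therefore $\divv(\det f)=2^lrD$.
\end{proof}

\begin{block}\label{b4.3}
Let $A$ be an Abelian variety. Choose a smooth curve in $\hat A$ through $0$
which is a complete intersection of very ample divisors. Let $\Gamma$ be its
preimage under multiplication by 2, and let $\beta:\Gamma\to\hat A$ be the
restriction of this multiplication. By the Lefschetz theorem $\Gamma$ is
connected, and $A\to J\Gamma$, $a\mapsto\beta^*\cP_a$, has finite kernel. Let
$k$ be the genus of $\Gamma$. Fix a reduced divisor $\Delta$ of degree 4 on
$\Gamma$ with $\beta(\Delta)=\{0\}$.

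For a morphism $s:Y\to A$ and a line bundle $M$ on $\Gamma$ put
\[
\cM(s,M)=M\otimes(s\times\beta)^*\cP\qquad\text{on }Y\times\Gamma .
\]
Its restriction to $Y\times\Delta$ is the pull-back of $M|_\Delta$. So there is
an \emph{evaluation map}
\[
Rp_{Y*}\cM(s,M)\lto H^0(M|_\Delta)\otimes\cO_Y .
\]
We call a subbundle $\cS\subset H\otimes N\otimes\cO_Y$ a \emph{Picard bundle}
if its inclusion is isomorphic to such an evaluation map, under a constant
identification $H^0(M|_\Delta)\cong H\otimes N$.

Let $L_M=\det(Rp_{A*}\cM(\mathrm{id}_A,M))^{-1}$. Changing $M$ by a point
changes $L_M$ by an element of $\Pic^0A$, so the numerical class of $L_M$ does
not depend on $M$. It is the pull-back of the canonical polarization of
$J\Gamma$, hence it is ample. We write $\varphi_0=\varphi_{L_M}$.
\end{block}

\begin{lem}\label{l4.4}
Let $Y$ be a smooth projective variety and $s:Y\to A$ a morphism with
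$\dim s(Y)\leq 2$. For general $M\in\Pic^{k+1}\Gamma$ there is a subbundle
$\cS\subset H\otimes N\otimes\cO_Y$ of rank $2$, with regular fibers, such that
$\cS$ and $\cS^\perp$ are Picard bundles and $\det\cS^*\cong s^*L_M$.
\end{lem}

\begin{proof}
In $\Pic^{k+1}\Gamma$ the loci $h^1(M)>0$ and $h^0(M(-\Delta))>0$ are copies of
the locus of effective classes of degree $k-3$. So they are empty or of
codimension 3. For general $M$ the family $M\otimes\beta^*\cP_a$, $a\in s(Y)$,
meets neither of them. Then $\cS=Rp_{Y*}\cM(s,M)$ is a vector bundle of rank 2,
evaluation embeds it as a subbundle of $H^0(M|_\Delta)\otimes\cO_Y$, and
$\det\cS^*=s^*L_M$.

By Serre duality the two loci are interchanged when $(s,M)$ is replaced by
$(-s,M')$, where $M'=\omega_\Gamma(\Delta)\otimes M^{-1}$. So we also get a
subbundle $\cS'\subset H^0(M'|_\Delta)\otimes\cO_Y$ of rank 2. The sum of the
residues along $\Delta$ is a perfect pairing between $H^0(M|_\Delta)$ and
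$H^0(M'|_\Delta)$. By the residue theorem $\cS'$ is the annihilator of $\cS$.

The map from $Y$ to the Grassmannian defined by $\cS$ factors through $s(Y)$.
By \S\ref{b4.1} and Kleiman's theorem \cite{Kl}, all fibers of $\cS$ are regular
for a general identification $H^0(M|_\Delta)\cong H\otimes N$. The symmetric
form then identifies $H^0(M'|_\Delta)$ with $H\otimes N$, and $\cS'$ with
$\cS^\perp$.
\end{proof}

\section{Abelian varieties with real multiplication}\label{s5}

\begin{block}\label{b5.1}
Let $A$ be an Abelian variety of dimension $g$, let $Z\subset A$ be an ample
effective divisor and let $L=\cO_A(Z)$. We keep the notation of \S\ref{b4.3}.
Fix a smooth connected curve $C\subset A$ which passes through 0 and generates
$A$, and denote its genus by $p$. Let $Y=C^g$, with projections
$c_1,\ldots,c_g:Y\to C$. We also regard the $c_i$ as morphisms to $A$.

The following lemma is the only place where real multiplication is used.
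\end{block}

\begin{lem}\label{l5.2}
Suppose that $A$ has real multiplication. There exist an integer $d$ and
endomorphisms $\epsilon_i$ \textup{(}$1\leq i\leq g$\textup{)} and $\eta_{ij}$
\textup{(}$1\leq i<j\leq g$\textup{)} of $A$ such that the morphisms
\[
\sigma=\sum_i\epsilon_ic_i:Y\lto A,\qquad s_{ij}=d\,c_i+\eta_{ij}c_j:Y\lto A
\]
have the following properties. The morphism $\sigma$ is surjective, and for
every line bundle $M$ on $\Gamma$ there are line bundles $L_i$ of positive
degree on $C$ with
\begin{equation}\label{e5.1}
\sigma^*L\cong\bigotimes_ic_i^*L_i\otimes\bigotimes_{i<j}s_{ij}^*L_M .
\end{equation}
\end{lem}

\begin{proof}
For morphisms $f,f'$ from a variety to $A$ one has
\[
(f+f')^*L\cong f^*L\otimes f'^*L\otimes(f,\varphi_Lf')^*\cP ,
\]
and the last factor is bilinear in $f$ and $f'$. So, modulo line bundles pulled
back from the factors of $Y$,
\[
\sigma^*L\equiv\bigotimes_{i<j}(c_i,\hat\epsilon_i\varphi_L\epsilon_jc_j)^*\cP,
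\qquad s_{ij}^*L_M\equiv(c_i,d\varphi_0\eta_{ij}c_j)^*\cP .
\]
Consequently \eqref{e5.1} holds for some $L_i$ provided that
\begin{equation}\label{e5.2}
d\,\varphi_0\,\eta_{ij}=\hat\epsilon_i\,\varphi_L\,\epsilon_j\qquad(i<j).
\end{equation}
The functions $Q(\epsilon)=\deg(\epsilon^*L|_C)$ and
$Q_0(\epsilon)=\deg(\epsilon^*L_M|_C)$ extend to quadratic forms on
$\End(A)\otimes\RR\subset\End_\CC(T_0A)$. They are given by integrating over $C$
the pull-backs of positive invariant $(1,1)$-forms. The tangent lines of $C$
span $T_0A$, so both forms are positive definite. We have
\begin{equation}\label{e5.3}
\deg L_i=Q(\epsilon_i)-(g-i)\,d^2\,Q_0(1)-\sum_{j<i}Q_0(\eta_{ji}).
\end{equation}

Let $\alpha$ be an endomorphism with $g$ distinct eigenvalues on $T_0A$, which
is self-adjoint for the Hermitian form $h$ of some polarization. Its spectral
projections $\pi_1,\ldots,\pi_g$ lie in $\RR[\alpha]$. They have rank one and
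$h$-orthogonal images. The Hermitian form of $L$ is
$h_L=h(\theta\,\cdot,\cdot)$, where $\theta\in\End(A)\otimes\QQ$ is self-adjoint
and positive for $h$. Put
\[
e_i=\theta^{-1/2}\pi_i\in\End(A)\otimes\RR .
\]
The $e_i$ have rank one, and their images are $h_L$-orthogonal and span $T_0A$.
In particular $\hat e_i\varphi_Le_j=0$ for $i\neq j$.

Choose points $z_i\in C$ with $e_i(T_{z_i}C)\neq 0$. Choose a rational number
$d>0$ with $g\,d^2Q_0(1)<Q(e_i)$ for all $i$. Let
$\epsilon_i\in\End(A)\otimes\QQ$ be close to $e_i$, and define
$\eta_{ij}\in\End(A)\otimes\QQ$ by \eqref{e5.2}. As $\epsilon_i\to e_i$, the
$\eta_{ij}$ tend to 0. So for a close enough approximation the right-hand side
of \eqref{e5.3} is positive, and the lines $\epsilon_i(T_{z_i}C)$ span $T_0A$.

These properties and \eqref{e5.2} are preserved when $d$, the $\epsilon_i$ and
the $\eta_{ij}$ are multiplied by a common denominator. Then $\sigma$ is
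\'etale at $(z_1,\ldots,z_g)$, hence surjective.
\end{proof}

\begin{lem}\label{l5.3}
Let $B$ be a smooth projective variety with $\dim B\leq m+1$. Let
$\cN_1,\ldots,\cN_m$ be line bundles on $C\times B$ of degree $0$ along $C$. For
general $\kappa_1,\ldots,\kappa_m\in\Pic^{p-1}C$ the derived tensor product
\[
\bigotimes_{i=1}^mRp_{B*}(\kappa_i\otimes\cN_i)[1]
\]
is a line bundle, placed in degree $0$, on a smooth closed subvariety of $B$
which is empty or of pure codimension $m$.
\end{lem}

\begin{proof}
Let $\Theta\subset\Pic^{p-1}C$ be Riemann's theta divisor. Its singular locus is
the locus $h^0\geq 2$, which has codimension at least 3 in $\Pic^{p-1}C$. So the
singular locus of $\Theta^m=\Theta\times\cdots\times\Theta$ has codimension at
least $m+2$ in $(\Pic^{p-1}C)^m$.

The bundles $\kappa_i\otimes\cN_i$ define a morphism $B\to(\Pic^{p-1}C)^m$, and
varying the $\kappa_i$ translates it. By \cite{Kl} a general translate avoids
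the singular locus of $\Theta^m$ and is transversal to $\Theta^m$. The tensor
product is supported on the preimage of $\Theta^m$. Near a point of this
preimage its $i$-th factor is a complex
$\cO\overset{\vartheta_i}{\to}\cO$ in degrees $-1$ and 0, where $\vartheta_i$ is
the pull-back of an equation of $\Theta$. The differentials of the $\vartheta_i$
are independent, and the tensor product is their Koszul complex.
\end{proof}

\begin{pro}\label{p5.4}
Let $\sigma=\sum\epsilon_ic_i:Y\to A$ be surjective. Let
$f:\cK\to\Lambda\otimes\cO_Y$ be an injective homomorphism of vector bundles of
the same rank. Suppose that $\cK$ is a direct sum of bundles of two kinds:
\begin{enumerate}
\item pull-backs by the $c_i$ of line bundles of degree at most $-p$;
\item Picard bundles, on which $f$ is the inclusion in
$H\otimes N\otimes\cO_Y$ followed by a constant linear map.
\end{enumerate}
Then there is an elementary object $\cF\in D^b(\hat A)$ with
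$\Theta(\cF)=\sigma_*\divv(\det f)$.
\end{pro}

\begin{proof}
Let $\cN_i=(\epsilon_i|_C\times 1)^*\cP^{-1}$, a line bundle on
$C\times\hat A$. Choose $\kappa_1,\ldots,\kappa_g\in\Pic^{p-1}C$ general enough
for the finitely many applications of Lemma~\ref{l5.3} below. Put
$\boldsymbol\kappa=\bigotimes c_i^*\kappa_i$, and consider the functor
\[
\Pi:D^b(Y)\lto D^b(\hat A),\qquad
\Pi(\cG)=\Psi\big(R\sigma_*(\cG\otimes\boldsymbol\kappa)\big).
\]
By the bilinearity of $\cP$ and the projection formula,
\begin{equation}\label{e5.4}
\Pi(\cG)=Rp_{\hat A*}\Big(\cG\otimes
\bigotimes_i(c_i\times 1)^*(\kappa_i\otimes\cN_i)\Big)[g].
\end{equation}
We calculate $\Pi(f)$ by the K\"unneth formula.

\emph{The target.} One has
$\Pi(\cO_Y)=\bigotimes_iRp_{\hat A*}(\kappa_i\otimes\cN_i)[1]$. By
Lemma~\ref{l5.3}, with $B=\hat A$ and $m=g$, this is a line bundle on a finite
reduced set $S\subset\hat A$. Put $\cT=\Lambda\otimes\Pi(\cO_Y)$.

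\emph{Summands of the first kind.} Let $K$ be a line bundle on $C$ of degree at
most $-p$. Then $K\otimes\kappa_i\otimes\cN_i$ has negative degree along $C$, so
$Rp_{\hat A*}(K\otimes\kappa_i\otimes\cN_i)[1]$ is a vector bundle on $\hat A$.
Apply Lemma~\ref{l5.3} to the other $g-1$ factors. It shows that $\Pi(c_i^*K)$
is a vector bundle on a smooth curve in $\hat A$, and this curve contains $S$.
Any homomorphism from this sheaf to $\cT$ factors through its restriction to
$S$.

\emph{Summands of the second kind.} Let $\cS=Rp_{Y*}\cM(s,M)$. By the rigidity
lemma $s=\sum s_i\circ c_i$ for some morphisms $s_i:C\to A$. Put
$B=\hat A\times\Gamma$ and $\cM_i=(s_i\times\beta)^*\cP$. Taking the direct
image along $Y$ first, we get $\Pi(\cS)=Rp_{\hat A*}\mathcal E$, where
\[
\mathcal E=M\otimes\bigotimes_iRp_{B*}(\kappa_i\otimes\cN_i\otimes\cM_i)[1].
\]
By Lemma~\ref{l5.3}, with $m=g$, the object $\mathcal E$ is a line bundle on a
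smooth curve $X'\subset\hat A\times\Gamma$.

The $\cM_i$ are trivial on $C\times\Delta$. So by base change the derived
restriction of $\mathcal E$ to $\hat A\times\Delta$ is
$\Pi(\cO_Y)\boxtimes M|_\Delta$. In particular $X'$ meets $\hat A\times\Delta$
in the finite reduced set $S\times\Delta$. The evaluation map is induced by
$\cO_\Gamma\to\cO_\Delta$. By the projection formula $\Pi$ transforms it into
the direct image of the restriction
$\mathcal E\to\mathcal E|_{S\times\Delta}$.

\emph{Conclusion.} Let $X_0$ be the disjoint union of the curves just found, one
for each summand of $\cK$. We have shown that $\Pi(f):\Pi(\cK)\to\cT$ has the
form required in Definition~\ref{d1.2}. Hence
$\cF=\Pi(\operatorname{coker}f)[-1]$ is elementary. By \S\ref{b1.1},
\[
\Phi(\cF)=R\sigma_*(\operatorname{coker}f\otimes\boldsymbol\kappa)[-1].
\]
The cycle of $\operatorname{coker}f$ in codimension one is $\divv(\det f)$.
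Since $\dim Y=\dim A$, the morphism $\sigma$ is finite over the complement of a
subset of codimension at least 2. Therefore $\Theta(\cF)$ is defined and equals
$\sigma_*\divv(\det f)$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Take $\sigma$ and $s_{ij}$ as in Lemma~\ref{l5.2}. Each $s_{ij}$ factors through
the surface $C\times C$. So for general $M$ Lemma~\ref{l4.4} gives Picard
bundles $\cS_{ij}$ and $\cS_{ij}^\perp$, and morphisms $\phi_{ij}:Y\to\PP^2$
with $\phi_{ij}^*\cO(1)\cong s_{ij}^*L_M$. Let $L_i$ be as in \eqref{e5.1}.

Choose $b\geq 1$ such that every $L_i^b$ is very ample of degree at least $p$.
Finitely many pencils without base points in $|L_i^b|$ separate the points and
the tangent vectors of $C$. Allowing repetitions, we take the same number $e$ of
pencils for each $i$. Composing them with the $c_i$ gives morphisms
$x_1,\ldots,x_n:Y\to\PP^1$, where $n=ge$. The morphism
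\[
\big((x_\nu),(\phi_{ij})\big):Y\lto(\PP^1)^n\times(\PP^2)^{g(g-1)/2}
\]
is a closed embedding. By \eqref{e5.1} the ample line bundle
$\cO(1,\ldots,1;be,\ldots,be)$ restricts to $\sigma^*L^{be}$. By Serre's
vanishing theorem, a positive multiple of $\sigma^*Z$ is therefore cut out on
$Y$ by an ample effective divisor of the ambient space.

Lemma~\ref{l4.2} now gives $f:\cK\to\Lambda\otimes\cO_Y$ with
$\divv(\det f)=r\,\sigma^*Z$ for some $r\geq 1$. This homomorphism satisfies the
hypotheses of Proposition~\ref{p5.4}. So there is an elementary object $\cF$
with
\[
\Theta(\cF)=r\,\sigma_*\sigma^*Z=r\deg(\sigma)\,Z .
\]
Proposition~\ref{p1.4} completes the proof.
\end{proof}

\begin{cor}\label{c5}
Let $g\geq 1$.
\begin{enumerate}
\item The conclusion of Theorem~1 holds for every ample effective divisor on
every Abelian variety of CM type.
\item For every type $(d_1,\ldots,d_g)$, the polarized Abelian varieties on
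which it holds for all ample effective divisors are dense, in the classical
topology, in the moduli space $\mathcal A_g(d_1,\ldots,d_g)$.
\item The principally polarized Abelian varieties $(P,\Xi)$ such that $\Xi$ is
smooth and $\Theta_\kappa|_P=q\,\Xi$, for some embedding of $P$ in the Jacobian
of a nodal curve, are dense in $\mathcal A_g$.
\end{enumerate}
\end{cor}

\begin{proof}
The class of Abelian varieties with real multiplication is closed under
isogenies. It is closed under products, since one may add integers to the
endomorphisms of the factors in order to separate their eigenvalues. On a simple
Abelian variety of CM type, a generator of the maximal totally real subfield of
the endomorphism algebra is symmetric and has distinct eigenvalues on the
tangent space. This proves (i).

The points of the Siegel upper half-space with entries in $\QQ(\sqrt{-1})$ are
dense. For every type they define Abelian varieties isogenous to the $g$-th
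power of $\CC/\ZZ[\sqrt{-1}]$. This proves (ii). Smoothness of $\Xi$ defines a
nonempty Zariski open subset of $\mathcal A_g$ \cite{AM}, so (iii) follows from
(ii).
\end{proof}

\begin{rem}
In Theorem~1 the complex $\Phi(Ru_*\kappa)[1]$ is a sheaf, locally the cokernel
of an injective square matrix. Its support is $Z$ as a set, and its
Fourier-Mukai transform is supported on a curve. By \cite{Ch}, Theorem~2.10, it
is an extremal generic vanishing sheaf in the sense of Chen. Thus every ample
divisor on an Abelian variety with real multiplication is the set-theoretic
support of such a sheaf. We do not claim that the sheaf is annihilated by an
equation of $Z$.
\end{rem}

\begin{rem}\label{r5}
Lemma~\ref{l5.2} is false if $\End(A)=\ZZ$ and $g\geq 2$. In that case
\eqref{e5.2}, \eqref{e5.3} and the inequality between the arithmetic and the
geometric mean give $\sum_i\epsilon_i^{-2}\deg L_i\leq 0$. So our proof says
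nothing about the very general principally polarized Abelian variety of
dimension $g\geq 7$. Even for varieties with real multiplication, we do not know
whether $X$ can be taken smooth, or whether a principal polarization can always
be obtained from a correspondence without fixed points.
\end{rem}

\end{document}
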